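\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\begin{document}
\title{Matchings in $3$-uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Osthus and Treglown proved that, for large $n$ and every $d\le n/3$, a $3$-uniform
hypergraph on $n$ vertices with minimum vertex degree greater than
$\binom{n-1}{2}-\binom{n-d}{2}$ has $d$ disjoint edges. We give a short proof of this theorem,
whose only outside ingredient is K\"onig's theorem. The usual construction of a matching in the
near-extremal case is replaced by an induction on $d$, which allows us to prescribe a vertex
that a maximum matching leaves uncovered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{matching} in a hypergraph $H$ is a set of pairwise disjoint edges, and it is
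\emph{perfect} if every vertex lies in one of them. A much studied question asks how large the
degrees in $H$ must be in order to force a perfect matching. For the minimum codegree, the answer
was found by R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. Here we consider the
\emph{minimum vertex degree} $\delta_1(H)$, that is, the least number of edges through a vertex.

For $3$-uniform hypergraphs on $n$ vertices, H\`an, Person and Schacht~\cite{hps} found the
asymptotic threshold $(5/9+o(1))\binom n2$. Its exact value was obtained by K\"uhn, Osthus and
Treglown~\cite{kot} and, independently, by Khan~\cite{khan}.

\begin{thm}[\cite{khan,kot}]\label{perfect}
If $n$ is a sufficiently large multiple of $3$, then every $3$-uniform hypergraph $H$ on $n$
vertices with
$$\delta_1(H)>\binom{n-1}{2}-\binom{2n/3}{2}$$
has a perfect matching.
\end{thm}

Bollob\'as, Daykin and Erd\H{o}s~\cite{bde} had earlier solved the corresponding problem for
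matchings of size $d$ when $d$ is a small fraction of $n$, and Huang and Zhao~\cite{hz} later
enlarged this fraction. The main result of~\cite{kot} covers every $d$, and contains
Theorem~\ref{perfect} as the case $d=n/3$.

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{kot}]\label{main}
There is an integer $n_0$ such that, for all integers $n\ge n_0$ and $1\le d\le n/3$, every
$3$-uniform hypergraph $H$ on $n$ vertices with
$$\delta_1(H)>\binom{n-1}{2}-\binom{n-d}{2}$$
has a matching of size $d$.
\end{thm}

The bound cannot be lowered, as is shown by the hypergraph of all triples meeting a fixed set of
$d-1$ vertices.

The proof in~\cite{kot} has two parts. A sequence of fifteen claims, together with the absorbing
lemma of~\cite{hps}, shows that a counterexample must be close to the extremal hypergraph. In that
case a matching is then built in five stages, with the help of the theorem of Bollob\'as, Daykin and
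Erd\H{o}s. Several generalisations have since appeared. Lu, Yu and Yuan~\cite{lyy} proved a rainbow
version of Theorem~\ref{perfect}. Very recently, Han, Lu, Wang and Yuan determined the perfect
matching thresholds for all uniformities (see the accounts in~\cite{gkly,hlwy}). Guo, Kan, Lu and
Yuan~\cite{gkly} proved an Ore-type theorem which implies Theorem~\ref{main} for $d<n/3$. Their
argument combines absorption, approximate fractional covers, a sharp tail inequality and
compactness, and it also has a separate extremal case.

In this note we give a short and elementary proof of Theorem~\ref{main}. Two things make it short.
Firstly, we use the exact degree bound to run an induction, which shows that in a minimal
counterexample \emph{every} vertex is missed by some maximum matching. From then on rough estimates
suffice. In particular, we never have to classify or cover atypical vertices, and we do not need
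the theorem of Bollob\'as, Daykin and Erd\H{o}s. Secondly, we do not compare the link graphs of the
uncovered vertices with one another. We merge them into a single graph, and read off a large
independent set of $H$ from this graph.

Several ingredients are borrowed. Induction by deleting a vertex is standard when $d$ is small
compared to $n$; see Huang, Loh and Sudakov~\cite{hls} and, for the present problem, Huang and
Zhao~\cite{hz}. We use it for all $d$. The absorbing method is due to R\"odl, Ruci\'nski and
Szemer\'edi~\cite{rrs}, and Lemma~\ref{absorb} below is a weak form of the absorbing lemma
of~\cite{hps}, which we prove for completeness. The idea of examining links between two edges of a
maximum matching comes from~\cite{hps,kot}. The exchanges in Section~\ref{sec:indep} are modelled on
those in~\cite{kot}, whose `bottom vertices' correspond to our `centres'.

\section{Notation}\label{sec:notation}

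A \emph{$3$-graph} is a $3$-uniform hypergraph. We abbreviate $\{a,b\}$ to $ab$ and $\{a,b,c\}$ to
$abc$. Let $H$ be a $3$-graph. A \emph{non-edge} of $H$ is a set of three vertices which is not an
edge, and a set of vertices is \emph{independent} if it contains no edge. We write $e(H)$ for the
number of edges and $\deg(v)$ for the number of edges containing $v$. The \emph{link graph} $L_v$ is
the graph on $V(H)$ whose edges are the pairs $ab$ for which $vab$ is an edge of $H$.

A \emph{$d$-matching} is a matching with $d$ edges, and a \emph{maximum} matching is one with as many
edges as possible. The set of vertices covered by a matching $M$ is denoted by $V(M)$, and $M$
\emph{misses} all other vertices. For a graph or $3$-graph $G$, the subgraph induced on $X$ is $G[X]$,
and $G-X$ is the subgraph induced on the complement of $X$. If $G$ is a graph and $E,F$ are disjoint
sets of vertices, then $G[E,F]$ is the bipartite graph with classes $E$ and $F$ formed by the edges
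of $G$ between them.

\section{Preliminaries and outline of proof}\label{sec:prelim}

With $N:=n-d$, the degree condition in Theorem~\ref{main} says precisely that
\begin{equation}\label{cond}
\text{every vertex lies in fewer than }\binom N2\text{ non-edges.}
\end{equation}
This property survives the deletion of a vertex, which keeps $N$ fixed and lowers $d$ by one. The
proof has three steps.

\medskip\noindent
{\bf Step 1:} In a counterexample with $d$ minimal for the given $N$, every vertex is missed by some
$(d-1)$-matching. It follows quickly that $d$ is linear in $n$.

\noindent
{\bf Step 2:} There is an independent set of size about $N$. Together with~\eqref{cond}, this yields
a vertex $x$ which forms an edge with almost every pair meeting this set.

\noindent
{\bf Step 3:} A $(d-1)$-matching which misses $x$ can be enlarged, a contradiction.

\medskip
Step~2 rests on Lemma~\ref{indep}, which is useful only if a maximum matching misses many vertices.
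The next lemma will allow us to assume this.

\begin{lemma}\label{absorb}
Let $n$ be sufficiently large, and let $H$ be a $3$-graph on $n$ vertices in which every vertex lies
in at most $0.49\binom n2$ non-edges. Then there is a set $A$ of at most $6n^{2/5}$ vertices such that,
whenever $U\subseteq V(H)\setminus A$ and $|U|\le n^{1/5}$, some matching in $H[A\cup U]$ covers all but
at most two vertices of $A\cup U$.
\end{lemma}

\begin{proof}
Say that a $6$-set $S$ \emph{absorbs} a triple $T$ if $S\cap T=\emptyset$ and both $H[S]$ and
$H[S\cup T]$ have perfect matchings. Given $T=xyz$, choose in turn pairs
$$y'z'\in L_x,\qquad ab\in L_y\cap L_{y'},\qquad a'b'\in L_z\cap L_{z'},$$
each disjoint from $T$ and from the earlier pairs. There are at least
$\binom{n-7}{2}-0.98\binom n2\ge n^2/200$ choices for each pair. The union of the three pairs absorbs
$T$, as witnessed by the matchings $\{y'ab,z'a'b'\}$ and $\{xy'z',yab,za'b'\}$. Each $6$-set arises at
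most $6!$ times, so a uniformly random $6$-set absorbs $T$ with probability at least $p:=200^{-3}$.

Let $t:=\lfloor n^{1/5}\rfloor$, and fill a $t\times t$ array with independent uniformly random
$6$-sets. The probability that two entries intersect is at most $36t^4/n$. The probability that some
row contains no set absorbing some triple is at most $tn^3(1-p)^t$. Both bounds tend to $0$, so we can
fix an array for which neither event occurs. Let $A$ be the union of those entries $S$ for which $H[S]$
has a perfect matching. Given $U$, split all but at most two of its vertices into triples, and absorb
the $i$th triple into an entry of the $i$th row. Cover the remaining entries in $A$ by their own perfect
matchings.
\end{proof}

The following observation provides the enlargement in Step~3.

\begin{fact}\label{cycle}
Let $B_1,B_2,B_3$ be subgraphs of the same copy of $K_{3,3}$, with $e(B_1)\ge 8$ and
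$e(B_2)+e(B_3)\ge 10$. Then there are pairwise disjoint edges $e_1\in B_1$, $e_2\in B_2$ and
$e_3\in B_3$.
\end{fact}

\begin{proof}
Label the classes $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ so that $B_1$ contains every edge except
possibly $a_1b_1$. Arrange the nine edges of $K_{3,3}$ in the cyclic order
$$a_1b_1,\ \ a_2b_2,\ \ a_3b_1,\ \ a_2b_3,\ \ a_1b_2,\ \ a_3b_3,\ \ a_2b_1,\ \ a_1b_3,\ \ a_3b_2.$$
Any two consecutive edges are disjoint, and one of them contains $a_1$ or $b_1$. As
$e(B_2)+e(B_3)>9$, some $e_2\in B_2$ is immediately followed by some $e_3\in B_3$. The edge $e_1$
disjoint from both is not $a_1b_1$, so it lies in $B_1$.
\end{proof}

\section{Finding a large independent set}\label{sec:indep}

This section is devoted to the following lemma, which holds for all $3$-graphs.

\begin{lemma}\label{indep}
Let $H$ be a $3$-graph on $n$ vertices whose maximum matchings have size $m$, and suppose that
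$u:=n-3m\ge 1$. Then, for some integer $0\le k\le m$, there is an independent set of size $u+2k$ in $H$
and
$$\delta_1(H)\le mu+2m^2+\frac{k^2}{2}+\frac{400n^2}{u}.$$
\end{lemma}

Fix a maximum matching $M$, and let $U$ be the set of the $u$ vertices it misses. Let $G$ be the graph
on $V(H)$ whose edges are the pairs lying in $L_x$ for at least $30$ vertices $x\in U$. Then
$u\,\delta_1(H)\le\sum_{x\in U}e(L_x)\le u\,e(G)+30\binom n2$, and so
\begin{equation}\label{eG}
\delta_1(H)\le e(G)+15n^2/u.
\end{equation}

\begin{claim}\label{extend}
Let $M_0\subseteq M$ and $X:=U\cup V(M_0)$, and let $P$ be a matching in $G[X]$ with $|P|\le 9$. Then
$|P|\le|M_0|$. The inequality is strict if $X\setminus V(P)$ contains an edge of $H$.
\end{claim}

\begin{proof}
Let $T$ be an edge of $H$ in $X\setminus V(P)$ if there is one, and let $T:=\emptyset$ otherwise. Extend
the pairs in $P$, one at a time, to disjoint edges of $H$ avoiding $T$, by adding a vertex of $U$ to
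each. This is possible since at most $18+3+8<30$ vertices are forbidden at any time. Now replace $M_0$
in $M$ by these edges, together with $T$ if $T\ne\emptyset$. The result is a matching, so it is no larger
than $M$.
\end{proof}

In particular, $G[U]$ has no edges, and $G[E,F]$ has no perfect matching for any distinct $E,F\in M$.

Let $E,F\in M$ be distinct and let $v\in E$. We say that $F$ \emph{releases} $v$ if $G[E,F]-v$ has two
disjoint edges. A vertex is \emph{free} if it lies in $U$ or is released by at least $30$ edges of $M$.
A vertex of $V(M)$ is a \emph{centre} if it has at least $30$ free neighbours in $G$.

\begin{claim}\label{centres}
Let $S$ be a set of at most three centres, and let $M_S$ be the set of edges of $M$ meeting $S$. Then
$|M_S|=|S|$, and $(U\cup V(M_S))\setminus S$ is independent in $H$.
\end{claim}

\begin{proof}
Let $T$ be an edge of $H$ in $(U\cup V(M_S))\setminus S$ if there is one, and let $T:=\emptyset$
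otherwise. Start with $M_0:=M_S$ and $P:=\emptyset$, and do the following for each $s\in S$ in turn.
\begin{itemize}
\item Choose a free neighbour $v$ of $s$ in $G$ outside $V(M_0)\cup V(P)\cup T$, and add $sv$ to $P$.
\item If $v\notin U$, let $E$ be the edge of $M$ containing $v$, and choose $F\in M\setminus M_0$ which
releases $v$. Add $E$ and $F$ to $M_0$, and add two disjoint edges of $G[E,F]-v$ to $P$.
\end{itemize}
At the start of each round we have $|M_0|\le 7$ and $|V(P)\cap U|\le 2$. So we have to avoid at most
$21+2+3<30$ vertices when choosing $v$, and at most $7$ edges when choosing $F$. Hence the choices can be
made.

Each round raises $|P|-|M_0|$ by one. Thus we end with a matching $P$ in $G[U\cup V(M_0)]$ which avoids
$T$, has at most $9$ edges, and satisfies
$$|P|-|M_0|=|S|-|M_S|\ge 0.$$
By Claim~\ref{extend}, equality holds and $T=\emptyset$.
\end{proof}

So no edge of $M$ contains two centres. Let $k\le m$ be the number of centres. Let $D$ consist of $U$
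together with the two other vertices of each edge of $M$ that contains a centre. Then $|D|=u+2k$. A triple
in $D$ meets at most three edges of $M$, and Claim~\ref{centres}, applied to their centres, shows that it
is a non-edge. Hence $D$ is independent. It remains to bound $e(G)$.

\begin{claim}\label{pairs}
For all but at most $60n$ pairs $\{E,F\}\subseteq M$, either $e(G[E,F])\le 4$, or $e(G[E,F])=5$ and both
$E$ and $F$ contain a centre.
\end{claim}

\begin{proof}
For each $E\in M$ and $v\in E$, discard the pair $\{E,F\}$ if
\begin{itemize}
\item $F$ releases $v$, but $v$ is not free; or
\item $F$ contains a free neighbour of $v$ in $G$, but $v$ is not a centre.
\end{itemize}
By the definitions, each $v$ causes fewer than $60$ pairs to be discarded.

Let $\{E,F\}$ be a remaining pair for which $B:=G[E,F]$ has at least five edges. Since $B$ has no perfect
matching, K\"onig's theorem (in a bipartite graph, a maximum matching and a minimum vertex cover have the
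same size) gives two vertices $a,b$ which between them meet every edge of $B$. If $a$ and $b$ lie in
different classes, then $B$ consists of all five pairs between $E$ and $F$ that meet $\{a,b\}$. If they
lie in the same class, then there are six such pairs and $B$ contains at least five of them. In both
cases, $B-v$ has two disjoint edges for each of the four vertices $v\notin\{a,b\}$. As $\{E,F\}$ was not
discarded, these four vertices are free. Each of $a$ and $b$ has a neighbour among them in $B$, so for the
same reason $a$ and $b$ are centres. They must therefore lie in different classes, and $e(B)=5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{indep}]
The graph $G$ has no edges inside $U$, and at most $3m\le n$ edges inside members of $M$. All vertices of
$U$ are free, so at most $ku+30n$ edges of $G$ join $V(M)$ to $U$. By Claim~\ref{pairs}, at most
$4\binom m2+\binom k2+5\cdot 60n$ edges of $G$ join different members of $M$. Therefore
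$$e(G)\le mu+2m^2+k^2/2+331n.$$
The lemma now follows from~\eqref{eG}, since $n\le n^2/u$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{A minimal counterexample}\label{sec:minimal}
In Theorem~\ref{main} we have $N=n-d\ge 2n/3$ and $d\le N/2$. So it is enough to show the following for
all sufficiently large $N$: if $0\le d\le N/2$, then every $3$-graph on $N+d$ vertices which
satisfies~\eqref{cond} has a $d$-matching.

Suppose that this fails for infinitely many $N$. For each such $N$, choose a counterexample $H$ with $d$
as small as possible, and put $n:=N+d$. Clearly $1\le d\le n/3$. All asymptotic notation below refers to
$N\to\infty$ along this sequence of counterexamples.

\begin{claim}\label{miss}
Every vertex of $H$ is missed by some $(d-1)$-matching. Moreover, $d\ge n/50$.
\end{claim}

\begin{proof}
For any vertex $x$, the $3$-graph $H-x$ has $N+d-1$ vertices and satisfies~\eqref{cond}. By the minimality
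of $d$, it has a $(d-1)$-matching $M$. This proves the first statement.

As $H$ has no $d$-matching, every edge of $H$ meets $V(M)$. Hence $\deg(x)\le 3(d-1)n$. This holds for
every $x$, so summing over the vertices of one such matching gives $e(H)\le 9(d-1)^2n$. On the other hand,
$$\delta_1(H)>\binom{N+d-1}{2}-\binom N2\ge (d-1)N,$$
so $e(H)>(d-1)Nn/3$. Comparing the two bounds gives $d-1>N/27\ge n/50$.
\end{proof}

\subsection{Choosing the vertex to be missed}

\begin{claim}\label{bigD}
$H$ has an independent set $D$ with $|D|\ge N-o(n)$.
\end{claim}

\begin{proof}
If $d\ge 0.3n$, then $\binom N2\le 0.49\binom n2$, and we let $A$ be the set given by Lemma~\ref{absorb}.
Otherwise let $A:=\emptyset$. Take a maximum matching in $H':=H-A$. Let $m<d$ be its size, and let $u$ be
the number of vertices of $H'$ that it misses.

We have $u>n^{1/5}$. Indeed, if $d<0.3n$ then $u>0.1n$. If $d\ge 0.3n$ and $u\le n^{1/5}$, then by the
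choice of $A$ the matching extends to one of size $\lfloor n/3\rfloor\ge d$ in $H$, which is impossible.

Since $|A|=o(n)$, we have $n=3m+u+o(n)$ and $N<n-m=2m+u+o(n)$. Thus
\begin{align*}
\delta_1(H')&\ge\binom{n-1}{2}-\binom N2-|A|n\\
&\ge\frac{(3m+u)^2-(2m+u)^2}{2}-o(n^2)=mu+\frac{5m^2}{2}-o(n^2).
\end{align*}
Apply Lemma~\ref{indep} to $H'$. Its error term is $o(n^2)$, so the integer $k$ that it provides satisfies
$(m-k)^2\le m^2-k^2=o(n^2)$. We obtain an independent set of size $u+2k=u+2m-o(n)\ge N-o(n)$.
\end{proof}

Fix such a set $D$, and let $W:=V(H)\setminus D$.

\begin{claim}\label{goodx}
We have $d\le|W|\le d+o(n)$, and some $x\in W$ lies in only $o(n^2)$ non-edges that meet $D$.
\end{claim}

\begin{proof}
Each $v\in D$ lies in $\binom{|D|-1}{2}$ non-edges inside $D$. So~\eqref{cond} implies $|D|\le N$, which
together with Claim~\ref{bigD} gives the bounds on $|W|$. It also implies that each $v\in D$ lies in at most
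$\binom N2-\binom{|D|-1}{2}=o(n^2)$ non-edges that meet $W$. Hence only $o(n^3)$ non-edges meet both $D$ and
$W$. Since $|W|\ge d\ge n/50$, averaging over $W$ gives the vertex $x$.
\end{proof}

\subsection{Enlarging the matching}
Let $x$ be as in Claim~\ref{goodx}. By Claim~\ref{miss} there is a $(d-1)$-matching $M$ which misses $x$.
Let $U:=V(H)\setminus V(M)$. Then $|U|=n-3(d-1)\ge 3$, and $U$ is independent because $H$ has no
$d$-matching.

Every edge of $M$ meets $W$, since $D$ is independent. As $|W|\le|M|+o(n)$, it follows that
$|U\cap W|=o(n)$ and that all but $o(n)$ edges of $M$ have exactly one vertex in $W$. Every pair in
$U\cap D$ forms a non-edge with $x$, so the choice of $x$ gives $|U\cap D|=o(n)$. Therefore $|U|=o(n)$. In
other words, $d=n/3-o(n)$ and $N=2n/3+o(n)$, and so
\begin{equation}\label{lower}
\delta_1(H)\ge(5/18-o(1))n^2.
\end{equation}

If $E,F\in M$ each have exactly one vertex in $W$, then eight of the nine pairs between $E$ and $F$ meet
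$D$. Each non-edge $xab$ affects $L_x[E,F]$ for at most one pair $\{E,F\}$. So, by the choice of $x$, all but
$o(n^2)$ pairs $\{E,F\}\subseteq M$ satisfy $e(L_x[E,F])\ge 8$.

Choose distinct $y,z\in U\setminus\{x\}$. Whenever $e(L_x[E,F])\ge 8$, we must have
$$e(L_y[E,F])+e(L_z[E,F])\le 9.$$
Otherwise Fact~\ref{cycle} would give three disjoint edges of $H$ covering $E\cup F\cup\{x,y,z\}$, and using
them in place of $E$ and $F$ would turn $M$ into a $d$-matching. Only $o(n^2)$ pairs of vertices meet $U$ or
lie inside an edge of $M$. Consequently
$$\deg(y)+\deg(z)\le 9\binom{d-1}{2}+o(n^2)\le(1/2+o(1))n^2.$$
But~\eqref{lower} gives $\deg(y)+\deg(z)\ge(5/9-o(1))n^2$. This contradiction proves Theorem~\ref{main}.
\qed

\medskip\noindent
{\bf Remark.} Consider again the extremal $3$-graph, formed by all triples that meet a fixed set of $d-1$
vertices. It has an independent set of size $N+1$, and its minimum degree falls short of our hypothesis by
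only one, so no asymptotic estimate can exclude it. However, each of the $d-1$ special vertices is covered by
every maximum matching. It is Claim~\ref{miss} that rules out this behaviour, and this explains why errors of
order $o(n^2)$ in the degrees are harmless after Section~\ref{sec:minimal}.

\end{document}
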